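\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\Shan}{\mathrm{III}_{\mathrm{an}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
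\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The Birch and Swinnerton-Dyer formula modulo squares]{On the Birch and Swinnerton-Dyer formula modulo squares over totally real and CM Galois fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be a semistable elliptic curve, and let $F$ be a Galois number field that is totally real or CM. We prove that every quadratic twist of $E/F$ of analytic rank at most one satisfies the Birch and Swinnerton-Dyer formula up to the square of a rational number. This is deduced from a base change law for the analytic order of the Shafarevich-Tate group modulo squares, valid over any totally real base field. As a special case we remove the non-vanishing hypothesis from a theorem of Mok on special $L$-values over real quadratic fields.
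\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an elliptic curve over a number field $F$ of discriminant $D_F$. Choose an invariant differential $\omega\neq 0$ on $A$, let $\omega_v^o$ be a N\'eron differential at the finite place $v$, and let $c_v(A)$ be the Tamagawa number. Put
\[
\Omega(A/F):=\prod_{v\nmid\infty}c_v(A)\,|\omega/\omega_v^o|_v\prod_{v\ \mathrm{real}}\int_{A(F_v)}|\omega|\prod_{v\ \mathrm{complex}}\int_{A(F_v)}|\omega\wedge\overline{\omega}|.
\]
Suppose that $L(s,A/F)$ is analytic at $s=1$, and that its order of vanishing $r$ there is the rank of $A(F)$. The formula of Birch and Swinnerton-Dyer asserts that the real number
\[
\Shan(A/F):=\frac{L^{(r)}(1,A/F)\,|D_F|^{1/2}\,(\#A(F)_{\mathrm{tors}})^2}{r!\,\Reg(A/F)\,\Omega(A/F)}
\]
is the order of the Shafarevich-Tate group $\Sha(A/F)$. By Cassels, this order is a square when it is finite. In that case the formula holds {\it modulo squares} exactly when $\Shan(A/F)\in(\Q^\times)^2$.

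\bigskip

A statement of this kind is the key step in the work of Mok [M], who removed a hypothesis from the theorem of Bertolini-Darmon [BD1] on Stark-Heegner points. Let $E/\Q$ have conductor $M\mathcal{Q}$, where $\mathcal{Q}$ is a product of $t\geq 1$ distinct primes not dividing $M$. Let $F$ be a real quadratic field in which the primes dividing $M$ split and those dividing $\mathcal{Q}$ are inert. Let $\delta$ be a quadratic character of $F$, of conductor $\fc_\delta$ prime to $M\mathcal{Q}$, such that:
\begin{itemize}
\item $\delta$ has the same sign $w$ at the two real places;
\item $\delta$ has the same component at the two places above each prime dividing $M$;
\item $\delta$ is non-trivial at each place dividing $\mathcal{Q}$.
\end{itemize}
With $\Omega^{\pm}$ the real and imaginary periods of $E$, consider the number
\begin{equation}\label{mok}
2^t\cdot\frac{(D_F\,\Nm\fc_\delta)^{1/2}\,L(1,E/F,\delta)}{|\Omega^w|^2}.
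\end{equation}

\begin{theorem}[Theorem 3.2 of {[M]}]
Assume that $t$ is odd, and that $\delta$ agrees at the places dividing $M\infty$ with a genus character $\chi_F$ for which $L'(1,E/F,\chi_F)\neq 0$. Then \eqref{mok} is the square of a rational number.
\end{theorem}

Mok observes that the conjecture of Birch and Swinnerton-Dyer predicts this, up to a factor of two, without any hypothesis on $\chi_F$. Here we prove the formula modulo squares, including the prime $2$, over fields of arbitrary degree and arbitrary Galois group.

\begin{theorem}\label{main}
Let $E/\Q$ be a semistable elliptic curve, and let $F/\Q$ be a finite Galois extension that is totally real or CM. Let $A$ be the twist of $E/F$ by any quadratic (or trivial) character of $F$, and assume that $r=\ord_{s=1}L(s,A/F)\leq 1$. Then $A(F)$ has rank $r$, the group $\Sha(A/F)$ is finite, and
\[
\Shan(A/F)=\#\Sha(A/F)\quad\text{in }\ \R^\times/(\Q^\times)^2 .
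\]
\end{theorem}

The new assertion is the last one; the other two come from the theory of Heegner points. Theorem \ref{main} follows from a relative statement, for which we need some more setup.

\bigskip

Let $F_0$ be a totally real field, and let $E/F_0$ be a modular elliptic curve with at least one place of multiplicative reduction. At each place $v$ of additive reduction fix an unramified character $\kappa_v$ of order at most two. An extension $F/F_0$ is called {\it admissible} if these places split completely in $F$. A quadratic character $\delta$ of $F$ is then called {\it admissible} if $\delta_w=\kappa_v$ for all $w$ above such a $v$. When $E$ is semistable, all extensions and all characters are admissible. We write $E^\delta$ for the twist by $\delta$.

\begin{theorem}\label{relative}
Let $F/F_0$ be an admissible Galois extension, with $F$ totally real or CM. If $\Gal(F/F_0)$ is not solvable, assume that $E$ is modular over every totally real intermediate field. Let $\delta_0$ and $\delta$ be admissible characters of $F_0$ and of $F$ respectively, such that $E^{\delta_0}/F_0$ and $E^\delta/F$ have analytic rank at most one. Then both curves have rank equal to their analytic rank and finite Shafarevich-Tate group, and
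\[
\Shan(E^\delta/F)=\Shan(E^{\delta_0}/F_0)^{[F:F_0]}\quad\text{in }\ \R^\times/(\Q^\times)^2 .
\]
\end{theorem}

No relation between $\delta$ and $\delta_0$ is assumed. For $F_0=\Q$ the modularity hypothesis holds by Dieulefait [Di], and $\Shan(E^{\delta_0}/\Q)$ is rational. This gives Theorem \ref{main} when $[F:\Q]$ is even. When $[F:\Q]$ is odd we need the formula over $\Q$ itself, which is proved in the recent preprint [O]. This is our only use of [O]. From the case of degree two we obtain:

\begin{corollary}\label{cormok}
The number \eqref{mok} is the square of a rational number for all $t\geq 1$ and all $\delta$ as above.
\end{corollary}

Over $\Q$, square classes of twisted $L$-values were compared by Agashe [A] and by Barrios-Mok [BM]. The arithmetic side of the formula modulo squares was studied by T. and V. Dokchitser [DD]. Over other totally real fields, Li [L] obtains the $p$-part of a variant of the formula, with an automorphic period and assuming a main conjecture.

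\bigskip

The case $F=F_0$ of Theorem \ref{relative} is proved by the method of [M], which combines formulas of Gross-Zagier type with the relations of Ribet-Takahashi [RT]. One would then like to compare $F$ with $F_0$ by factoring the $L$-function of a twist that comes from $F_0$. This needs a quadratic twist for which several $L$-functions are simultaneously non-zero at the centre, and such twists are not known to exist in general. Most of the paper is devoted to this difficulty. For quadratic $F/F_0$ we apply Waldspurger's formula to a character of order four. For cyclic $F/F_0$ of odd degree we show that the relevant ratio is a square modulo $\ell$ for sufficiently many primes $\ell$. To do so we replace $E$ by a congruent Hilbert modular form, whose central values over $F$ are made non-zero by killing a Selmer group. Non-solvable extensions are handled with the adjoint $L$-function.

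Several of the devices are borrowed. Lowering Selmer ranks by level raising goes back to [BD2] and [Z], the lifts over $\Z_\ell$ are those of [Ra] and [Kh], and congruences between $L$-values are in the spirit of [V]. Square classes are tested modulo $\ell$ over function fields in [AV]. The use of the functional equation in Section 5 is as in [DFK], and the passage from CM fields to totally real fields uses the two ways of inducing a dihedral representation, as in [DRZ].

We do not prove that $\Shan(E/F_0)$ is a square for a general curve over a general $F_0$. Nor can we treat arbitrary non-Galois extensions, or remove admissibility at the additive places.

\bigskip

The paper is organized as follows. Section 2 recalls the special value formulas. Section 3 treats quadratic twists, and reduces all the results above to the case of a cyclic extension of prime degree (Theorem \ref{cyclic}). Degree two is settled in Section 4. Odd degree is settled in Section 5, subject to three lemmas that are proved in Section 6.

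\section*{Notations}

We identify Hecke characters of finite order with Galois characters. A quadratic character is allowed to be trivial. The conductor of $\chi$ is $\fc_\chi$, its restriction to an extension $F$ is $\chi_F$, and $\Nm$ is the absolute norm. We write $x\sim y$ if $x/y\in(\Q^\times)^2$, and $x\sim_k y$ if $x/y\in(k^\times)^2$.

\bigskip

A {\it newform} $h$ is a cuspidal Hilbert newform of parallel weight two and trivial central character. Its base change to $F$ is $h_F$. All $L$-functions are without archimedean factors. The centre of $L(s,h\otimes\chi)$ is $s=1$, while for $L(s,\Ad h\otimes\chi)$ the point $s=1$ is the edge of the critical strip. A place is {\it multiplicative} for $h$ if it divides the level exactly once, and {\it additive} if its square divides the level. For $h$ and $\delta$ over $F$ we put
\[
\Lambda(h,\delta):=(D_F\,\Nm\fc_\delta)^{1/2}L(1,h\otimes\delta).
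\]

\bigskip

For an elliptic curve $E$ with differential $\omega$ and a real place $\tau$, let $\Omega_\tau^+$ and $\Omega_\tau^-$ be the integrals of $|\omega|$ over the real points of $E$ and of its twist by $-1$. Put $V_\tau:=\int_{E(\CC)}|\omega\wedge\overline\omega|$.

\section{R\'esum\'e on the formulas of Waldspurger and Gross-Zagier}

In this section $F$ is totally real of degree $d$, and $h$ is a newform over $F$ of level $\fn$ with at least one multiplicative place. Let $k$ be its Hecke field. Let $A/F$ be an associated abelian variety, with a fixed polarization $\lambda$. At a multiplicative place $v$, the local component of $h$ is the Steinberg representation twisted by an unramified quadratic character $\mu_v$.

\bigskip

We use the theorems of Friedberg-Hoffstein [FH] in the following form. Prescribe the components of a quadratic character $\delta$ at finitely many places, including those dividing $\fn\infty$. This determines the sign of the functional equation of $L(s,h\otimes\delta)$, and for infinitely many such $\delta$ the order of vanishing at $s=1$ is at most one. If $\psi$ has finite order and $\psi^2\neq1$, then $L(1,h\otimes\psi\delta)\neq0$ for infinitely many such $\delta$. Note that the sign changes when we exchange the two unramified choices of $\delta_v$ at one multiplicative place.

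\bigskip

Let $\Sigma$ be a set of multiplicative places. Let $B$ be a quaternion algebra whose finite ramification set is $\Sigma$ and which splits at no more than one real place. Let $R\subset B$ be an Eichler order of reduced discriminant $\fn$. We define $b(\Sigma)\in k^\times$ as follows.
\begin{itemize}
\item If $\#\Sigma\equiv d \bmod 2$, put $X_\Sigma=B^\times\backslash\widehat B^\times/\widehat R^\times$. Let $\phi:X_\Sigma\to k$ be a non-zero function corresponding to $h$, and put $b(\Sigma)=\sum_x\phi(x)^2/e_x$, where $e_x=[B^\times\cap x\widehat R^\times x^{-1}:\OO_F^\times]$.
\item Otherwise let $X_\Sigma$ be the Shimura curve of level $\widehat R^\times$, with Jacobian $J$. Let $\phi:J\to A$ be a non-zero homomorphism, and put $b(\Sigma)=\phi\circ\phi^\vee\circ\lambda$. For an elliptic curve this is the degree of the parametrization.
\end{itemize}
By multiplicity one, $b(\Sigma)$ is well defined modulo $(k^\times)^2$.

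For $v$ multiplicative, let $\mathfrak{X}_v(A)$ be the character group of the toric reduction of $A$, tensored with $\Q$. It is a line over $k$. In a basis, the monodromy pairing attached to $\lambda$ is $\tr_{k/\Q}(\overline c_v\,xy)$, for some $\overline c_v\in k^\times$ that is well defined modulo squares. It is unchanged by unramified base change. For an elliptic curve, $\overline c_v$ is the valuation of the minimal discriminant. The next lemma is the relation of [RT] and of [M, Section 4], with coefficients in $k$.

\begin{lemma}\label{RT}
We have $b(\Sigma)\sim_k b(\emptyset)\prod_{v\in\Sigma}\overline c_v$.
\end{lemma}

\begin{proof}
It suffices to compare two sets $\Sigma,\Sigma'$ that differ by one place $v$. We may suppose that $X_\Sigma$ is a curve. It has semistable reduction at $v$, described by Deligne-Rapoport and Carayol if $v\notin\Sigma$, and by Cerednik and Drinfeld if $v\in\Sigma$; see [N2, Section 1]. In both cases the geometric singular points are indexed by $X_{\Sigma'}$, and the point $x$ has thickness $e_x$. Thus $\mathfrak{X}_v(J)$ embeds Hecke-equivariantly in $\Q[X_{\Sigma'}]$, and the monodromy pairing is induced by the diagonal pairing $([x],[x])=e_x$.

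Let $\phi'$ be the function on $X_{\Sigma'}$ attached to $h$. The $h$-part of $\Q[X_{\Sigma'}]$ consists of the elements $\sum_x\tr(a\phi'(x))e_x^{-1}[x]$ with $a\in k$. Distinct conjugates of $\phi'$ are orthogonal, so the pairing on it is $\tr(b(\Sigma')aa')$. This $h$-part is also $\phi^*\mathfrak{X}_v(A)$, and functoriality of the monodromy pairing gives $(\phi^*x,\phi^*y)=\tr(b(\Sigma)\overline c_v\,xy)$. Hence $b(\Sigma')\sim_k b(\Sigma)\overline c_v$.
\end{proof}

Now let $K/F$ be a quadratic field extension in which the additive places split. Let $\chi$ be a finite order character of $\A_K^\times/K^\times\A_F^\times$ of conductor $\fc\OO_K$, where $\fc\subset\OO_F$ is prime to $\fn$. Let $\Sigma$ be the set of multiplicative places $v$ such that $\mu_v$ occurs exactly once in the restriction of $\Ind_K^F\chi$ to the decomposition group at $v$. The sign of $L(s,h/K,\chi)$ is $(-1)^{\#\Sigma+r_2}$, where $r_2$ is the number of complex places of $K$. Write this sign as $(-1)^r$ with $r\in\{0,1\}$. Let $m$ be the number of multiplicative places that ramify in $K$. Put $\mathcal{P}(h)=(8\pi^2)^d(h,h)_{U_0(\fn)}$, with the Petersson norm of [CST], and
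\[
L^*:=2^m\,|D_K|^{1/2}\,\Nm\fc\cdot L^{(r)}(1,h/K,\chi)\cdot b(\Sigma)/\mathcal{P}(h).
\]
In each case below we embed $K$ in $B$, and choose $R$ such that $R\cap K=\OO_\fc:=\OO_F+\fc\OO_K$.

\begin{proposition}\label{formulas}
Suppose that $L^*\neq0$.
\begin{itemize}
\item[(i)] If $K$ is CM and $r=0$, then $L^*\sim|P|^2$. Here $P=\sum_t\phi(t)\chi(t)$, with $t$ running over $\widehat K^\times/K^\times\widehat F^\times\widehat\OO_\fc^\times$.
\item[(ii)] If $K$ is CM, $r=1$, $A=E$ is an elliptic curve and $\chi$ is quadratic, then $L^*$ is the N\'eron-Tate height over $K$ of an element of $E^\chi(K)\otimes\Q$.
\item[(iii)] Suppose that exactly one real place $\tau$ splits in $K$, that $r=0$, that $A=E$, and that $\chi$ is quadratic with $\fc=\OO_F$. Then $L^*\sim(\Omega_\tau^\epsilon)^2/V_\tau$, where $\epsilon$ is the sign of $\chi$ above $\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
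Parts (i) and (ii) are the explicit forms, due to Cai-Shu-Tian [CST, Theorems 1.8, 1.10 and 1.5], of the formulas of Waldspurger and of Yuan-Zhang-Zhang [YZZ]. No Euler factor is removed there, by our assumptions on $K$ and $\fc$.

For (iii) we follow the constant in Waldspurger's formula when one real place changes. Let $\eta$ be the character of $K/F$, and put
\begin{align*}
\nu_K&=2^{1-d}\pi^{-d}L(1,\eta)\,|D_K/D_F|^{1/2},\\
\nu_R&=2^{1-d}|\zeta_F(-1)|\,\#\mathrm{Cl}_F\,\Nm\fn\prod_{v\in\Sigma}(1-\Nm v^{-1})\prod_{v\mid\fn,\ v\notin\Sigma}(1+\Nm v^{-1}).
\end{align*}
By the class number formula and Eichler's mass formula, the exact form of (i) for $\fc=\OO_F$ reads
\begin{equation}\label{average}
\frac{2^m|D_K|^{1/2}L(1,h/K,\chi)}{\mathcal{P}(h)}=\frac{|\nu_K\Av(\varphi\chi)|^2}{\nu_R\Av|\varphi|^2}.
\end{equation}
Here $\varphi=\phi$, and the averages are over $K^\times\A_F^\times\backslash\A_K^\times$ and $B^\times\A_F^\times\backslash B_{\A}^\times$. This is Waldspurger's product formula with the local integrals evaluated. The integrals at finite places do not depend on the signature of $K$. At a definite place the integral of the normalized matrix coefficient is $\mathrm{vol}(\CC^\times/\R^\times)=2\pi$. At a split place, for the holomorphic vector of weight two and the corresponding measure, it is $\int_0^\infty4y(1+y)^{-2}\,dy/y=4$. So in case (iii) formula \eqref{average} holds with an extra factor $\pi/2$ on the right, where now $B$ is split at $\tau$ and $\varphi$ is the automorphic form attached to $\phi^*\omega$.

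The hyperbolic area of $X_\Sigma(\CC)$ is $4\pi\nu_R$. Therefore
\[
b(\Sigma)V_\tau=\int_{X_\Sigma(\CC)}|\phi^*\omega\wedge\overline{\phi^*\omega}|=8\pi\nu_R\Av|\varphi|^2,
\]
and $L^*=|2\pi\nu_K\Av(\varphi\chi)|^2/V_\tau$. The torus orbit projects to a finite union of closed geodesics. By the class number formula their lengths are rational multiples of $\pi\nu_K$. So up to a factor of absolute value one, $2\pi\nu_K\Av(\varphi\chi)$ is a rational multiple of $\int_\gamma\phi^*\omega$, where $\gamma$ is the sum of the geodesics weighted by $\chi$.

Write $X_\Sigma(\CC)=B^\times\backslash((\CC-\R)\times\widehat B^\times/\widehat R^\times)$, apart from cusps. The geodesics are $[iy,t]$ with $y\in\R^\times$, oriented by $dy/y$, and complex conjugation is $[z,x]\mapsto[\overline z,x]$. It therefore multiplies $\gamma$ by $\epsilon$. Hence $|\int_\gamma\phi^*\omega|\in\Q\cdot\Omega_\tau^\epsilon$.
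\end{proof}

Let $\delta$ be a quadratic character that is unramified at the additive places. A {\it partner} of $\delta$ is a quadratic character $\delta'\neq\delta$, of conductor prime to $\fn\fc_\delta$, which agrees with $\delta$ at the additive places and satisfies $L(1,h\otimes\delta')\neq0$. By [FH], any finitely many such $\delta$ that agree at the additive places have a common partner of any prescribed signature.

Let $K$ be the field of $\delta\delta'$, and put $\chi=\delta_K=\delta'_K$. Then $\fc=\OO_F$ and $\Ind\chi=\delta\oplus\delta'$, and $|D_K|=D_F^2\,\Nm\fc_\delta\,\Nm\fc_{\delta'}$. The set $\Sigma$ consists of those $v$ for which exactly one of $\delta_v,\delta'_v$ equals $\mu_v$.

\begin{corollary}\label{ratio}
Let $\delta,\widetilde\delta$ be quadratic characters of conductor prime to $\fn$, which agree at the real places and at the additive places. If both central values are non-zero, then
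\[
\Lambda(h,\delta)/\Lambda(h,\widetilde\delta)\sim_k\prod\overline c_v,
\]
where the product is over the multiplicative places with $\delta_v\neq\widetilde\delta_v$.
\end{corollary}

\begin{proof}
Take a common partner of the opposite signature, and apply Proposition \ref{formulas}(i) to both pairs. In each case $m=0$ and $P\in k$. The two sets $\Sigma$ differ exactly at the places indicated, so Lemma \ref{RT} gives the result.
\end{proof}

\section{Quadratic twists}

We return to the curve $E/F_0$ of Theorem \ref{relative}. Let $F$ be an admissible totally real extension over which $E$ is modular. Denote by $f_F$ the newform of $E/F$, and by $\fn$ its level. We put $f=f_{F_0}$.

The quotient $\Shan/\#\Sha$ is invariant under isogeny and restriction of scalars when $\Sha$ is finite ([Mi], see also [DD]). Since $\#\Sha$ is a square for elliptic curves, an isogeny between products of Weil restrictions of elliptic curves gives the corresponding relation modulo squares between the numbers $\Shan$. We refer to this as {\it isogeny invariance}.

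\begin{theorem}\label{twists}
Let $\delta$ be admissible, and suppose that $E^\delta/F$ has analytic rank at most one. Then its rank equals its analytic rank, and $\Sha(E^\delta/F)$ is finite. The class
\[
s(F):=\Shan(E^\delta/F)\in\R^\times/(\Q^\times)^2
\]
does not depend on $\delta$, and
\begin{equation}\label{square}
s(F)^2\sim C(F):=\frac{\mathcal{P}(f_F)}{b(\emptyset)\prod_\tau V_\tau}.
\end{equation}
\end{theorem}

\begin{proof}
By [FH] there is a quadratic character $\delta'$ such that the field $K$ of $\delta\delta'$ is CM and $L(s,E^\delta/K)$ has a simple zero. The first assertion follows from [YZZ] and [N1, Theorem 3.2], since $E$ has no complex multiplication.

Now let $\delta'$ be a partner of $\delta$, and let $K,\chi,\Sigma,m$ be as in Section 2. Assume that either $K$ is CM, or $L(1,E^\delta/F)\neq0$ and exactly one real place splits in $K$. We claim that
\begin{equation}\label{pair}
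\Shan(E^\delta/F)\,\Shan(E^{\delta'}/F)\sim C(F).
\end{equation}
By isogeny invariance we may replace the left side by $\Shan(E^\chi/K)$.

Let $K(\sqrt a)$ be the field of $\chi$, and use the differential $\omega/\sqrt a$ on $E^\chi$. Since $\chi$ is unramified at the finite places, twisting multiplies each local period and each factor $|\omega/\omega^o_w|_w$ by $|a|_w^{-1/2}$. These multipliers have product one. Moreover $\prod_w|\omega/\omega_w^o|_w$ is a square for $E/K$, because at each place of $F$ either $E$ is semistable or $K$ splits.

Next consider the Tamagawa numbers of $E^\chi/K$ above a place $v\mid\fn$. If $v$ splits, their product is a square and $v\notin\Sigma$. If $v$ is inert, we get $\overline c_v$, and $v\in\Sigma$. If $v$ ramifies, the reduction is split exactly when $v\in\Sigma$; we get $2\overline c_v$ in that case and $2$ otherwise. Hence
\[
\Omega(E^\chi/K)\sim2^m\prod_{v\in\Sigma}\overline c_v\prod_{\tau\ \mathrm{nonsplit}}V_\tau\prod_{\tau\ \mathrm{split}}(\Omega_\tau^{\epsilon})^2 .
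\]
In each of the three cases of Proposition \ref{formulas} this gives \eqref{pair}, by Lemma \ref{RT}.

Two characters $\delta$ with the same signature $\varepsilon\in\{\pm1\}^d$ have a common partner of signature $-\varepsilon$. So by \eqref{pair} the class of $\Shan(E^\delta/F)$ depends only on $\varepsilon$; call it $s_\varepsilon$. Every signature contains admissible twists of analytic rank zero. If $\varepsilon'$ differs from $-\varepsilon$ at one place, then \eqref{pair} gives $s_\varepsilon s_{-\varepsilon}\sim C(F)\sim s_\varepsilon s_{\varepsilon'}$. Thus $s_\varepsilon$ is unaffected by the change of one sign, and the theorem follows.
\end{proof}

We shall also need the local factors of a single twist. Let $\Delta$ be the discriminant of a Weierstrass equation of $E$. Put $\gamma_v(\delta)=1$ if $\delta_v(\Delta)=1$, and $\gamma_v(\delta)=2$ otherwise.

\begin{lemma}\label{local}
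If $\fc_\delta$ is prime to $2\fn$, then
\[
(\Nm\fc_\delta)^{1/2}\,\Omega(E^\delta/F)\sim\prod_{v\nmid\infty}|\omega/\omega_v^o|_v\prod_{v\mid\fn}\gamma_v(\delta)c_v(E^\delta)\prod_\tau\gamma_\tau(\delta)\Omega_\tau^{\delta_\tau(-1)},
\]
where the first product refers to $E$.
\end{lemma}

\begin{proof}
Use the differential $\omega/\sqrt a$ as before. At a place $v\mid\fc_\delta$, the twist of a minimal equation by a uniformizer is minimal. So the multiplier at $v$ is $|a|_v^{-1/2}\Nm v^{-1/2}$, which accounts for $(\Nm\fc_\delta)^{1/2}$. The reduction type at $v$ is $I_0^*$, and $c_v(E^\delta)=\#E(F_v)[2]\in\{1,2,4\}$. This equals $2$ exactly when $\Delta$ is not a square in $F_v$, that is, when $\delta_v(\Delta)=-1$. At the finite places not dividing $\fn\fc_\delta$ we have $\delta_v(\Delta)=1$. Now use $\prod_v\delta_v(\Delta)=1$.
\end{proof}

For a totally even character $\chi$, let $W(\chi)$ be its root number, and let $G(\chi)=W(\chi)(\Nm\fc_\chi)^{1/2}$ be its Gauss sum.

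\begin{proposition}\label{adjoint}
Let $F/F_0$ be an admissible totally real Galois extension, such that $E$ is modular over all intermediate fields. For each intermediate field $F'$ we have
\[
s(F')^2\in s(F_0)^{2[F':F_0]}\cdot\Q^\times .
\]
\end{proposition}

\begin{proof}
Over a field of degree $d$ one has $\mathcal{P}(h)\in\pi^{-d}L(1,\Ad h)\,\Q^\times$, by [CST, Proposition 2.1]. In view of \eqref{square} we must show that
\[
y:=L(1,\Ad f_{F'})/L(1,\Ad f)^{[F':F_0]}
\]
is rational. By Brauer's theorem in dimension zero [De, Proposition 1.5], we can write
\[
\Ind_{F'}^{F_0}1-[F':F_0]\cdot1=\sum_in_i\Ind_{F_i}^{F_0}(\chi_i-1),
\]
with $\chi_i$ a character of $\Gal(F/F_i)$. Then $y=\prod_i(G(\chi_i)^2y_i(\chi_i))^{n_i}$, where
\[
y_i(\chi):=\frac{L(1,\Ad f_{F_i}\otimes\chi)}{G(\chi)^2L(1,\Ad f_{F_i})}.
\]
These values are finite and non-zero. By the theorems of Sturm [St] and Im [I], $\sigma(y_i(\chi))=y_i(\chi^\sigma)$ for $\sigma\in\Aut(\CC)$ and totally even $\chi$.

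We have $\sigma(G(\chi))=\chi^\sigma(u)G(\chi^\sigma)$, for an element $u\in\widehat\Z^\times$ depending only on $\sigma$. Taking determinants in the Brauer relation shows that $\prod_i\chi_i^{n_i}$ is quadratic on $\A_{F_0}^\times$. Hence $\sigma(y)=\prod_i(G(\chi_i^\sigma)^2y_i(\chi_i^\sigma))^{n_i}$. The Brauer relation remains true with $\chi_i^\sigma$ in place of $\chi_i$, so $\sigma(y)=y$.
\end{proof}

The following theorem will be proved in Sections 4, 5 and 6.

\begin{theorem}\label{cyclic}
Let $F/F_0$ be an admissible totally real cyclic extension of prime degree $n$. Then $s(F)\sim s(F_0)^n$.
\end{theorem}

Here $E/F$ is modular by cyclic base change. Granting Theorem \ref{cyclic}, we deduce the results of the Introduction.

\begin{proof}[Proof of Theorem \ref{relative}]
First let $F$ be totally real. We must show that $s(F)\sim s(F_0)^{[F:F_0]}$. If $\Gal(F/F_0)$ is solvable, apply Theorem \ref{cyclic} along a composition series. Otherwise its order is divisible by $4$, by the theorem of Feit-Thompson and the fact that a group of twice odd order has a subgroup of index two. Let $F'$ be the fixed field of a subgroup of order $4$. The solvable case and Proposition \ref{adjoint} give
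\[
s(F)\sim(s(F')^2)^2\sim s(F_0)^{4[F':F_0]}.
\]

Now let $F$ be CM, with maximal totally real subfield $F^+$, and let $\eta$ be the character of $F/F^+$. It suffices to prove the assertions on the rank and on $\Sha$, and that $\Shan(E^\delta/F)\sim s(F^+)^2$.

If $\delta$ is invariant under $\Gal(F/F^+)$, then $\delta=\theta_F$ with $\theta^2\in\{1,\eta\}$. As $\eta$ is odd at the real places, $\theta^2=1$. So $\Res_{F/F^+}E^\delta$ is isogenous to $E^\theta\times E^{\theta\eta}$, and Theorem \ref{twists} applies to both factors.

Otherwise let $F(\sqrt a)$ be the field of $\delta$. Its Galois closure over $F^+$ is dihedral of degree $8$, and $\Ind\delta$ is the irreducible representation of dimension two. This is also induced from a quadratic character $\delta'$ of $F'=F^+(\sqrt{a\overline a})$. The field $F'$ is totally real. Decomposition groups at the additive places act on $\Ind\delta$ by the scalars $\kappa_v$, so $F'$ and $\delta'$ are admissible. The Weil restrictions of $E^\delta/F$ and $E^{\delta'}/F'$ to $F^+$ are isogenous. We conclude by Theorem \ref{twists} over $F'$, isogeny invariance, and $s(F')\sim s(F^+)^2$.
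\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A semistable curve over $\Q$ has a multiplicative prime, and it is modular over every totally real field [Di]. So $\Shan(A/F)\sim s(\Q)^{[F:\Q]}$. Computing $s(\Q)$ with a twist of analytic rank zero shows that it is rational, by the theory of modular symbols. This settles even degree. By [O, Theorem 1.1], the exact formula holds for every elliptic curve over $\Q$ of analytic rank at most one. Thus $s(\Q)\sim1$, which settles odd degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormok}]
We may assume that $L(1,E/F,\delta)\neq0$. By [FH] and Corollary \ref{ratio}, we may replace $\delta$ by a character with the same components at $M\mathcal{Q}\infty$ that is unramified at $2$. The pair $(F,\delta)$ is admissible for suitable $\kappa_v$, so $\Shan(E^\delta/F)\sim s(\Q)^2\sim1$. In Lemma \ref{local}, the factors at the places dividing $M\infty$ occur in equal pairs. At $v\mid\mathcal{Q}$ the reduction of $E^\delta$ is non-split, and $\gamma_v(\delta)c_v(E^\delta)=2$ for either parity of $\overline c_v$. Hence $(\Nm\fc_\delta)^{1/2}\Omega(E^\delta/F)\sim2^t|\Omega^w|^2$.
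\end{proof}

\begin{remark}
The same proofs give Theorem \ref{main} for totally real fields that are towers of Galois extensions, and for totally real fields whose automorphism group has order divisible by $4$.
\end{remark}

\section{Quadratic extensions}

In this section we prove Theorem \ref{cyclic} for $n=2$. Let $\xi$ be the character of $F/F_0$, let $d=[F_0:\Q]$, and let $\fn$ be the conductor of $E/F_0$. By [FH] we can choose an admissible character $\delta$ of $F$ such that:
\begin{itemize}
\item $\fc_\delta$ is prime to $2\fn$;
\item $\delta$ has opposite signs at the two places above each real place of $F_0$;
\item $L(1,E^\delta/F)\neq0$.
\end{itemize}
By \eqref{square} it suffices to show that $\Shan(E^\delta/F)\sim C(F_0)$.

\bigskip

As noted in [M, Remark 3.3], Waldspurger's formula does not apply to the pair $(F,\delta)$. However, $\Ind_F^{F_0}\delta$ has dihedral image of order $8$. So it equals $\Ind_K^{F_0}\chi$, where $K$ is the fixed field of the cyclic subgroup of order $4$. The field $K$ is CM, because complex conjugations act as reflections. The character $\chi$ has order $4$, is trivial on $\A_{F_0}^\times$, and satisfies $\chi^2=\xi_K$. Comparing Artin conductors gives $|D_K|(\Nm\fc)^2=D_F\,\Nm\fc_\delta$.

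Let $v\mid\fn$. Since $\delta$ is unramified above $v$, the image of inertia at $v$ is trivial or is generated by a reflection that is non-trivial on $F$. Hence $\chi$ is unramified above $v$, and $v$ ramifies in $K$ if and only if it ramifies in $F$. In that case the decomposition group centralizes the reflection, so $K_v=F_v$. The additive places split in $K$. Thus Proposition \ref{formulas}(i) applies to $(f,K,\chi)$. By Frobenius reciprocity, a multiplicative place $v$ belongs to $\Sigma$ if and only if $E^\delta/F$ has split reduction at exactly one place above $v$. Using Lemma \ref{RT} we get
\begin{equation}\label{quartic}
\Lambda(f_F,\delta)\sim C(F_0)\cdot2^m\,|P|^2\prod_{v\in\Sigma}\overline c_v\prod_\tau V_\tau,\qquad P\in\Q(i),
\end{equation}
where $\tau$ runs over the real places of $F_0$.

\bigskip

We next determine $|P|^2$ modulo squares. Choose $j\in B^\times$ with $jxj^{-1}=\overline x$ for $x\in K$. At each finite place there is an element $j_v\in K_v^\times j$ that normalizes $R_v$, as follows.
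\begin{itemize}
\item If $v\nmid\fn$, then $R_v$ is conjugate under $K_v^\times$ to $\mathrm{End}(\OO_{\fc,v})$. Take the element corresponding to the conjugation of $K_v$, so that $j_v^2=1$.
\item If $v\mid\fn$ is unramified in $K$, take an Atkin-Lehner element. Then $j_v^2$ has valuation $\ord_v\fn$. So $\xi_v(j_v^2)=-1$ exactly when $v$ is inert in $F$.
\item If $v\mid\fn$ ramifies in $K$, then $R_v$ is the maximal order of a division algebra, or the stabilizer of the chain of fractional ideals of $K_v$. Any $j_v$ will do. As $K_v=F_v$, we have $\xi_v(j_v^2)=-1$ exactly when $v\in\Sigma$.
\end{itemize}
Write $j=t_0\cdot(j_v)_v$ with $t_0\in\widehat K^\times$. Right translation by $(j_v)_v$ preserves the line spanned by $\phi$, and its square acts trivially. Hence $\phi(\overline t)=\phi(j^{-1}tj)=\pm\phi(tt_0)$. Since $\chi(\overline t)=\overline{\chi(t)}$, this gives
\[
\overline P=\pm\chi(t_0)^{-1}P .
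\]
So $|P|^2\sim1$ if $\chi^2(t_0)=1$, and $|P|^2\sim2$ otherwise. As $\xi$ is totally even, the product formula gives $\chi^2(t_0)=\prod_{v\nmid\infty}\xi_v(j^2/j_v^2)=\prod_{v\mid\fn}\xi_v(j_v^2)$.

\bigskip

It follows that $2^m|P|^2\prod_{v\in\Sigma}\overline c_v\sim\prod_v\alpha_v$, with $v$ running over the multiplicative places and $\alpha_v$ as in the table below. The table also gives
\[
\beta_v:=\prod_{w\mid v}\gamma_w(\delta)c_w(E^\delta)
\]
modulo squares. To compute it, note that if the minimal discriminant at $w$ has valuation $c$, then a non-split Tamagawa number is $\sim2^{c+1}$, and $\gamma_w(\delta)\sim2^c$ when $\delta_w\neq1$.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{v\notin\Sigma}&\multicolumn{2}{c}{v\in\Sigma}\\
v\text{ in }F&\alpha_v&\beta_v&\alpha_v&\beta_v\\ \hline
\text{split}&1&1&\overline c_v&2\overline c_v\\
\text{inert}&2&2&2\overline c_v&\overline c_v\\
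\text{ramified}&2&2&\overline c_v&2\overline c_v
\end{array}
\]
Thus $\prod_v\beta_v\sim2^{\#\Sigma}\prod_v\alpha_v$.

We now apply Lemma \ref{local} over $F$. The first product there is a square, and so is the contribution of the additive places. At a real place $\tau$ of $F_0$ we have $\Omega_\tau^+\Omega_\tau^-=2V_\tau$ if $\Delta>0$, and $\Omega_\tau^+\Omega_\tau^-=V_\tau$ if $\Delta<0$. In the second case, and only then, one of the two factors $\gamma(\delta)$ above $\tau$ is $2$. So $\tau$ contributes $2V_\tau$ in both cases. Comparing with \eqref{quartic}, we obtain
\[
\Shan(E^\delta/F)\sim2^{d+\#\Sigma}\,C(F_0).
\]
Since $B$ is totally definite, $d+\#\Sigma$ is even. This proves Theorem \ref{cyclic} for $n=2$.

\section{Cyclic extensions of odd degree}

Now let $n$ be an odd prime. Let $\xi$ be a character of order $n$ that cuts out $F/F_0$, let $\ff$ be its conductor, and let $\fn$ be the conductor of $E/F_0$.

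\bigskip

We first reduce to the case where $\xi=\psi^n$ for some character $\psi$. By the Hasse principle for $n$-th powers, this holds as soon as $\xi$ is trivial on the $n$-th roots of unity of every completion. In particular it holds if $\ff=\OO_{F_0}$. Otherwise use the Grunwald-Wang theorem to choose a character $\psi_1$ of order $n^2$, which is trivial at the additive places, and is unramified of order $n^2$ at each $v\mid\ff$. Let $F_1$ be the field of $\psi_1^n$. The places dividing $\ff$ are inert in $F_1$, and at these places the local norm kills the $n$-th roots of unity. So $\xi_{F_1}$ is an $n$-th power. Thus each of $F_1/F_0$, $FF_1/F_1$ and $FF_1/F$ is admissible and is cut out by an $n$-th power. If Theorem \ref{cyclic} holds for them, then
\[
s(F)^n\sim s(FF_1)\sim s(F_1)^n\sim s(F_0)^{n^2}.
\]
A representative $y$ of $s(F)/s(F_0)^n$ then has $y^n\in(\Q^\times)^2$, and $y^2\in\Q^\times$ by Proposition \ref{adjoint}. As $n$ is odd, $y$ is rational, and hence is a square.

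\bigskip

So assume that $\xi=\psi^n$. By [FH] we can fix quadratic characters $\delta_1,\delta_2,\delta_3$ of $F_0$ and $\delta_4,\delta_5$ of $F$, as follows.
\begin{itemize}
\item $\delta_1$ is admissible, totally even and unramified at $2\fn\ff$, and $L(1,f\otimes\delta_1)\neq0$.
\item $\delta_2$ is totally even, and $L(1,f\otimes\theta)\neq0$ for $\theta:=\psi\delta_2$.
\item $\delta_4$ agrees with $(\delta_1)_F$ at the places dividing $2\fn\infty$, and $L(1,f_F\otimes\delta_4)\neq0$. This is possible because $f_F\otimes(\delta_1)_F$ has the same sign as $f\otimes\delta_1$.
\item $\delta_3$ and $\delta_5$ are totally odd, and $L(1,f\otimes\delta_3)L(1,f_F\otimes\delta_5)\neq0$.
\end{itemize}
The characters $\theta\xi^j=\psi^{1+nj}\delta_2$ are Galois conjugates of $\theta$. By Shimura [Sh, Theorem 4.3], all the values $L(1,f\otimes\theta\xi^j)$ are non-zero, and hence so is $L(1,f_F\otimes\theta_F)$.

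For a newform $h$ over $F_0$ put
\[
x(h):=\Lambda(h_F,\delta_4)/\Lambda(h,\delta_1)^n.
\]
Let $e$ be the number of places dividing $\ff$ at which $E^{\delta_1}$ has split multiplicative reduction. Compare Lemma \ref{local} for $\delta_4$ with the $n$-th power of Lemma \ref{local} for $\delta_1$. Since $n$ is odd, they agree modulo squares above each place of $F_0$, except at these $e$ places, where the Tamagawa number is multiplied by $n$. Hence $s(F)/s(F_0)^n\sim n^ex(f)$. We have $x(f)^2\in\Q^\times$ by Proposition \ref{adjoint}, and we must prove that
\begin{equation}\label{goal}
x(f)\sim n^e.
\end{equation}

\bigskip

Let $H$ be the Galois closure over $F_0$ of the extension of $F$ cut out by $\delta_1,\dots,\delta_5$. Since $\Gal(H/F)$ is a $2$-group, there is an element $\sigma\in\Gal(H/F_0)$ of order $n$ that generates $\Gal(F/F_0)$. Choose a quadratic character $\delta_0$ of $F_0$ which agrees with $\delta_1$ at $2\fn\ff\infty$, and which ramifies at some prime that is unramified in $H$. We impose no condition on its $L$-values. Let $H_0$ be the compositum of $H$ and the field of $\delta_0$, so that $\Gal(H_0/F_0)=\Gal(H/F_0)\times\{\pm1\}$. Let $Z$ be the set of primes that divide $2\fn\fc_\psi$ or ramify in $H_0$.

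Let $\ell$ be a prime that is large with respect to all these data. Fix an isomorphism $\CC\cong\overline\Q_\ell$; congruences are modulo the maximal ideal of $\overline\Z_\ell$. Fix $a\in\FF_\ell^\times$ with $a^{2n^2}\neq1$. A prime $\fq\notin Z$ of $F_0$, not dividing $\ell$, is called {\it auxiliary} if its Frobenius acts on $E[\ell]$ with eigenvalues $-1,-a$, and is conjugate in $\Gal(H_0/F_0)$ to one of
\[
(1,-1)\ \text{(type I)},\qquad(\sigma,-1)\ \text{(type II)},\qquad(1,1)\ \text{(type III)}.
\]
Then $\Nm\fq\equiv a$, and $\delta_1,\dots,\delta_5$ are trivial at the places above $\fq$. Primes of type II are inert in $F$, and the others split.

We call $\ell$ {\it ordinary} if $E$ has good ordinary reduction at all places above $\ell$. The following three lemmas are proved in Section 6.

\begin{lemma}\label{ordinary}
The ordinary primes have density one.
\end{lemma}

\begin{lemma}\label{raise}
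Let $\ell$ be a sufficiently large ordinary prime that is a primitive root modulo $n$. There are a finite set $Q$ of auxiliary primes and a newform $g$ over $F_0$, of level $\fn\prod_{\fq\in Q}\fq$, such that:
\begin{itemize}
\item[(a)] the Hecke field $k$ of $g$ is contained in $\Q_\ell$, the residual representation of $g$ is $E[\ell]$, and $a_\fq(g)=-1$ for $\fq\in Q$;
\item[(b)] $L(1,g\otimes\delta_0\xi^j)\neq0$ for all $j$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{congruence}
Let $F'$ be $F_0$ or $F$, and put $f'=f_{F'}$. Fix finite order characters $\chi_1,\chi_2,\chi_3$ of $F'$ with $L(1,f'\otimes\chi_i)\neq0$, where $\chi_1,\chi_2$ are totally even and $\chi_3$ is totally odd. Fix a finite set $Z'$ of primes of $F'$, containing those at which $f'$ or some $\chi_i$ ramifies. The following holds for all sufficiently large ordinary $\ell$.

Let $Q'$ be any finite set of primes $\fq\notin Z'$ such that $\Nm\fq\not\equiv0,\pm1$, and such that the three numbers $L_\fq(1,f'\otimes\chi_i)^{-1}$ are $\ell$-adic units. Put $Y=Z'\cup Q'$. Let $g'$ be a newform over $F'$, unramified outside $Y$, with residual representation $E[\ell]$. Then the values $L^Y(1,g'\otimes\chi_i)$, with the Euler factors at $Y$ removed, are non-zero, and
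\[
\frac{L^Y(1,g'\otimes\chi_1)}{L^Y(1,g'\otimes\chi_2)}\cdot\frac{L^Y(1,f'\otimes\chi_2)}{L^Y(1,f'\otimes\chi_1)}\equiv1 .
\]
\end{lemma}

Admitting these, we prove \eqref{goal}. Take $\ell,Q,g$ as in Lemma \ref{raise}, and put $Y=Z\cup Q$.

\bigskip

We first compare $x(f)$ with $x(g)$. Apply Lemma \ref{congruence} over $F_0$ to each triple $(\theta\xi^j,\delta_1,\delta_3)$, and over $F$ to $(\delta_4,\theta_F,\delta_5)$. At a place $\fq$ above $Q$, the inverse Euler factors that occur are congruent to $(1+\zeta)(1+\zeta/\Nm\fq)$. Here $\Nm\fq\equiv a$ and $\zeta^{n^2}=1$, or $\Nm\fq\equiv a^n$ and $\zeta^n=1$. So they are units. For $h=f,g$ we have
\[
\frac{L^Y(1,h_F\otimes\delta_4)}{L^Y(1,h\otimes\delta_1)^n}=\frac{L^Y(1,h_F\otimes\delta_4)}{L^Y(1,h_F\otimes\theta_F)}\prod_{j\bmod n}\frac{L^Y(1,h\otimes\theta\xi^j)}{L^Y(1,h\otimes\delta_1)}.
\]
Hence the quotient of the left sides for $g$ and for $f$ is $\equiv1$.

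Now restore the Euler factors. At $Z$, the forms $f$ and $g$ have the same level and congruent coefficients, so their Euler factors are congruent units. At a split prime of $Q$, the factors of the numerator and the denominator cancel. At an inert prime of $Q$, their quotient is congruent to $(1+a^{-n})/(1+a^{-1})^n$ for $g$, and to $2^{1-n}$ times this for $f$. As $n-1$ is even, we conclude that
\begin{equation}\label{cong}
x(f)/x(g)\ \text{ is congruent to an element of }(\FF_\ell^\times)^2 .
\end{equation}

\bigskip

We next compute $x(g)$ modulo $(k^\times)^2$. By Lemma \ref{raise}(b) we may write
\[
x(g)=\frac{\Lambda(g_F,\delta_4)}{\Lambda(g_F,(\delta_0)_F)}\cdot\frac{\Lambda(g_F,(\delta_0)_F)}{\Lambda(g,\delta_0)^n}\cdot\Big(\frac{\Lambda(g,\delta_0)}{\Lambda(g,\delta_1)}\Big)^n .
\]
The Hecke field of $g_F$ is again $k$. Indeed a conjugate of $g$ with the same base change has the form $g\otimes\xi^j$, and central characters force $\xi^j=1$. So for $g_F$ we may use the base change of the polarized abelian variety of $g$. Let $c=\prod\overline c_\fq$, taken over the primes of $Q$ of types I and II. These are unramified in $F$, and each has an odd number of primes above it. By Corollary \ref{ratio}, the first and the third factor are both $\sim_kc$. So $x(g)$ has the class of the middle factor.

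Put $h=g\otimes\delta_0$. We have $D_F=D_{F_0}^n(\Nm\ff)^{n-1}$, and $\fc_{\delta_0}$ is prime to $\ff$. Thus the middle factor is $\prod_\chi y(\chi)$, where $\chi$ runs over the non-trivial characters of $\Gal(F/F_0)$ and
\[
y(\chi):=\frac{\Nm\ff\cdot L(1,h\otimes\chi)}{G(\chi)L(1,h)}.
\]
By [Sh, Theorem 4.3], the function $y$ commutes with $\Aut(\CC/k)$. At the places dividing $\ff$ the form $h$ is unramified or multiplicative, and it is split multiplicative at exactly $e$ of them. Its own sign is $+1$. The local formulas for root numbers therefore give
\[
L(1,h\otimes\chi)=(-1)^e\chi(\mathfrak{a})W(\chi)^2L(1,h\otimes\overline\chi),
\]
where $\mathfrak{a}$ is the part of the level of $h$ prime to $\ff$. That is, $y(\chi)=(-1)^e\chi(\mathfrak{a})y(\overline\chi)$. So
\[
z(\chi):=y(\chi)\,\chi(\mathfrak{a})^{(n-1)/2}\,(\chi(\sigma)-\overline\chi(\sigma))^{-e}
\]
satisfies $z(\chi)=z(\overline\chi)$. The product of the $z(\chi)$ over the pairs $\{\chi,\overline\chi\}$ is fixed by $\Aut(\CC/k)$, and so lies in $k^\times$. Since $\prod_\chi\chi(\mathfrak{a})=1$ and $\prod_\chi(\chi(\sigma)-\overline\chi(\sigma))=n$, we obtain
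\begin{equation}\label{xg}
x(g)\sim_kn^e .
\end{equation}

\bigskip

The fixed algebraic number $x(f)$ is an $\ell$-adic unit, as $\ell$ is large. Since $k\subset\Q_\ell$, equations \eqref{cong} and \eqref{xg} show that $n^ex(f)$ reduces to an element of $(\FF_\ell^\times)^2$. By Lemma \ref{ordinary}, this holds for all primes $\ell$ that are primitive roots modulo $n$, outside a set of density zero.

A non-zero rational number that is a square modulo all these primes is a square. Indeed, a quadratic field is either disjoint from $\Q(\zeta_n)$, in which case Chebotarev's theorem supplies such primes that are inert in it, or it is contained in $\Q(\zeta_n)$, in which case all such primes are inert. Applied to $x(f)^2$, this shows that $x(f)$ is rational. Applied to $n^ex(f)$, it gives \eqref{goal}. This proves Theorem \ref{cyclic}, subject to the three lemmas.

\section{Completion of proofs}

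Since $E$ has a multiplicative place, it has no complex multiplication. By Serre's open image theorem, for large $\ell$ we have
\begin{equation}\label{image}
\Gal(H_0(E[\ell])/F_0)=\Gal(H_0/F_0)\times\GL_2(\FF_\ell).
\end{equation}

\begin{proof}[Proof of Lemma \ref{ordinary}]
Fix a prime $p$, and let $\mathcal{G}$ be the Zariski closure of the image of $\Gal(\overline\Q/\Q)$ acting on $\Ind_{F_0}^\Q V_p(E)$. It is reductive, and its identity component acts on each conjugate of $V_p(E)$ through $\GL_2$. Let $N$ be $12$ times the degree of the Galois closure of $F_0$. If $E$ is supersingular at a place above a large prime $\ell$, then $\mathrm{Frob}_\ell^N$ is scalar on one of these summands. This is a closed condition on $\mathcal{G}$, stable under conjugation.

It contains no component of $\mathcal{G}$. Indeed, every component has an element $\gamma$ that normalizes a Borel subgroup and a maximal torus in it. Such a $\gamma$ commutes with the sum $\nu$ of the positive coroots, and $(\gamma\nu(t))^N=\gamma^N\nu(t^N)$ is non-scalar on every summand for general $t$. The lemma follows from the $p$-adic Chebotarev theorem [Se].
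\end{proof}

\begin{proof}[Proof of Lemma \ref{raise}]
Put $V=E^{\delta_0}[\ell]$, and let $W$ be the module of trace zero endomorphisms of $E[\ell]$. By \eqref{image}, the modules $V$, $W$, $W(1)$ are absolutely irreducible and pairwise non-isomorphic, and $H^1$ of the finite Galois group vanishes on each of them. The same holds over $F$. So a non-zero class in the first cohomology of one of these modules restricts to a surjective homomorphism on the absolute Galois group of $H_0(E[\ell])$. For two different modules, two such homomorphisms are jointly surjective. By Chebotarev's theorem we obtain:

\medskip

$(*)$ Given a non-zero class in $H^1(F,V)$, there are infinitely many primes of type I above which it is locally non-zero. The same holds for $H^1(F_0,V)$ and type II, and simultaneously for a class in $H^1(F_0,W)$ and a class in $H^1(F_0,W(1))$ and type III.

\medskip

Here we use that Frobenius has the eigenvalue $1$ on the module in each case.

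\bigskip

{\it Step 1: the Selmer group over $F$.} At a place $w$ of $F$ above a prime of type I or II, we have $V=\FF_\ell\oplus\FF_\ell(1)$ with $\Nm w\not\equiv1$. Thus $H^1(F_w,V)$ is the direct sum of the unramified line and the line $H^1(F_w,\FF_\ell(1))$, which we call {\it toric}. Above a prime of type III we have $H^1(F_w,V)=0$. The same is true at the bad places of $E^{\delta_0}$, since $\ell$ is large.

For a finite set $Q$ of auxiliary primes, let $\Sel_Q\subset H^1(F,V)$ be defined by the toric condition above the primes of $Q$ of types I and II, the flat condition above $\ell$, and the unramified condition elsewhere. All these conditions are self-dual. The finite group $\Sel_Q$ is a module over $\FF_\ell[\Gal(F/F_0)]$. As $\ell$ is a primitive root modulo $n$, this algebra is a product $\FF_\ell\times\FF_\ell(\zeta_n)$ of two fields. Let $e_0,e_1$ be the two idempotents. Both are self-adjoint for the local Tate pairings.

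Suppose that $\fq\notin Q$ has type I or II, and that
\begin{equation}\label{loc}
e_i\Sel_Q\longrightarrow e_i\bigoplus_{w\mid\fq}H^1_{\mathrm{ur}}(F_w,V)
\end{equation}
is non-zero. The target is a simple module, so the map is onto. By global reciprocity, a class in $e_i\Sel_{Q\cup\{\fq\}}$ is orthogonal above $\fq$ to the image of \eqref{loc}. It is therefore unramified above $\fq$, and being toric, it vanishes there. So $e_i\Sel_{Q\cup\{\fq\}}$ is the kernel of \eqref{loc}.

By $(*)$ we can thus add primes of type I until $e_1\Sel_Q=0$. We then add primes of type II until $e_0\Sel_Q=0$, using $e_0H^1(F,V)=H^1(F_0,V)$. The latter primes do not affect the $e_1$-part, because $\Gal(F/F_0)$ acts trivially on the local cohomology at such a prime. So we reach $\Sel_Q=0$. Adding primes of type III does not change this.

\bigskip

{\it Step 2: a lift over $\Z_\ell$.} We follow Ramakrishna [Ra], in the form given in [T, Section 1]. Consider deformations of $E[\ell]$ over $F_0$, with cyclotomic determinant, that are flat above $\ell$, unrestricted at $\fn$, and unramified outside $\ell\fn Q$. At $\fq\in Q$ we require them to be extensions of $\mu$ by $\mu(1)$, where $\mu$ is the unramified character of order two.

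For $v\mid\fn$ and large $\ell$, we have $H^0(F_{0,v},W(1))=0$. At a place of potentially good reduction this follows from the weights of Frobenius. At a potentially multiplicative place, the inertia invariants are $\FF_\ell(2)$. So the local problem at $v$ is smooth, its tangent space is the unramified cohomology, and every lift is minimally ramified. At $\fq\in Q$ the condition is smooth, and its tangent space is a line complementary to the unramified line. The flat condition is smooth because $\ell$ is unramified in $F_0$.

By the formula of Greenberg-Wiles, the Selmer group in $H^1(F_0,W)$ and the dual Selmer group in $H^1(F_0,W(1))$ have the same dimension. If they are non-zero, use $(*)$ to add a prime of type III at which a class of each is locally non-zero. The reciprocity argument of Step 1 shows that the dimension drops. After finitely many steps both groups vanish, and the deformation ring is $\Z_\ell$.

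This gives a lift $\rho$ with values in $\GL_2(\Z_\ell)$. It is ordinary and Barsotti-Tate above $\ell$, so by [Ki, Theorem 3.5.5] it comes from a newform $g$. An unramified generic representation cannot have Satake parameters in the ratio $\Nm\fq$. Hence each $\fq\in Q$ is multiplicative for $g$, with $a_\fq(g)=-1$. The level of $g$ is as stated, and (a) holds.

\bigskip

{\it Step 3: non-vanishing.} Let $A/F$ be an abelian variety for $g_F\otimes(\delta_0)_F$, with an action of $\OO_k$. Let $\mathfrak{l}$ be the prime of $k$ given by $k\subset\Q_\ell$, so that $A[\mathfrak{l}]\cong V$. Above $\ell$ the Kummer condition for $A$ is the flat condition, by Raynaud's uniqueness theorem. Above a prime of type I or II, the variety $A$ has split toric reduction. Its Kummer image is a line, and it lies in the toric line by Tate's uniformization. At all other places the Kummer condition is the unramified one. So the $\mathfrak{l}$-Selmer group of $A$ is $\Sel_Q=0$, and its $\mathfrak{l}^\infty$-Selmer group vanishes.

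We now use the following theorem of Wan [W]. Let $\ell\geq5$ be unramified in a totally real field. Consider a newform that is good ordinary above $\ell$, has irreducible and $\ell$-distinguished residual representation, and is not a principal series at some finite place. If its central value is zero, then its $\mathfrak{l}^\infty$-Selmer group is infinite. All the hypotheses hold here. Hence $L(1,g_F\otimes(\delta_0)_F)\neq0$, which is (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{congruence}]
Let $\OO$ be the ring of integers of a large finite extension of $\Q_\ell$. Let $\mathcal{H}$ be the set of newforms over $F'$, unramified outside $Y$, with residual representation $E[\ell]$. At each prime their conductor exponents exceed that of $f'$ by at most two, so $\mathcal{H}$ is finite. Let $\TT\subset\prod_{h\in\mathcal{H}}\OO$ be the $\OO$-algebra generated by the Hecke eigenvalues outside $Y$.

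\bigskip

{\it Step 1: a free module.} Let $\mathcal{R}$ be the ring of deformations of $E[\ell]$ with cyclotomic determinant that are flat above $\ell$ and unramified outside $Y$ and $\ell$. The natural map from $\mathcal{R}$ has image $\TT$; for $v\mid\ell$ the eigenvalue is $\alpha+\Nm v/\alpha$, where $\alpha$ is the value of Frobenius on the unramified quotient. It is an isomorphism of complete intersections, by Fujiwara [Fu, Theorem 11.1].

This can also be seen as follows. Galois cohomology presents $\mathcal{R}$ as a quotient of a power series ring over $\OO$, with no more relations than variables. It is finite over $\OO$ by [G, Section 3.1], so it is a flat complete intersection. Its points in characteristic zero are modular by [Ki], and are reduced by the vanishing of adjoint Selmer groups [Al, Theorem B]. Hence $\mathcal{R}=\TT$.

For $h\in\mathcal{H}$, let $h^\flat$ be obtained by deleting the Fourier coefficients whose index is not prime to $Y$. Let $\mathcal{M}$ be the module of linear combinations of the $h^\flat$ with Fourier coefficients in $\OO$. The first Fourier coefficient identifies $\mathcal{M}$ with $\Hom_\OO(\TT,\OO)$. Since $\TT$ is Gorenstein, $\mathcal{M}$ is free of rank one over $\TT$.

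By the $q$-expansion principle [DR], integral forms of level prime to $\ell$ are stable under $\GL_2(F'_v)$ for $v\nmid\ell$. For $v\in Y$ we have $\ell\nmid\Nm v(\Nm v^2-1)$, so they are also stable under averaging over compact subgroups of $\GL_2(F'_v)$. Let $\varpi$ be a uniformizer at $v$; we suppress the usual translation by the different. Let $p_v$ be the difference of the averages over
\[
\begin{pmatrix}\OO_v^\times&\OO_v\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\OO_v^\times&\varpi^{-1}\OO_v\\0&1\end{pmatrix}.
\]
In a Kirillov model it projects onto the characteristic function of $\OO_v^\times$. So $p=\prod_{v\in Y}p_v$ is a self-adjoint projector that preserves integrality, and $h^\flat=ph$.

Let $\langle\ ,\ \rangle$ be the Petersson product for a fixed Haar measure. For $\Phi\in\mathcal{M}$ put
\[
\vartheta(\Phi):=\frac{\langle\Phi,f'^{\flat}\rangle}{\langle f',f'\rangle}=\frac{\langle\Phi,f'\rangle}{\langle f',f'\rangle}.
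\]
For large $\ell$, the form $f'$ is congruent to no other eigenform of its level. The average of $\Phi$ over the level subgroup of $f'$ is then $\vartheta(\Phi)f'$, so $\vartheta(\Phi)\in\OO$. Also $\TT$ acts on $\vartheta$ through the eigenvalues of $f'$. Therefore $\Phi$ generates $\mathcal{M}$ whenever $\vartheta(\Phi)$ is a unit.

\bigskip

{\it Step 2: two generators.} Let $i\in\{1,2\}$. Let $G_i$ be the Eisenstein newform of parallel weight one attached to $(\chi_i,\chi_3)$. Let $\mathcal{E}_i$ be the holomorphic Eisenstein series of parallel weight one and central character $(\chi_i\chi_3)^{-1}$, formed with the Godement section whose finite Schwartz functions are the characteristic functions of
\[
\varpi^N\OO_v\times(1+\varpi^N\OO_v)\ \ (v\in Z'),\qquad\varpi^2\OO_v\times\OO_v^\times\ \ (v\in Q'),\qquad\OO_v^2\ \ (v\notin Y).
\]
Here $N$ is so large that $pG_i$ and all the $h^\flat$ are fixed by $U_1(\varpi^N)$ at $v\in Z'$. It can be chosen independently of $\ell$ and $Q'$.

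Scale the archimedean data so that, for $Q'=\emptyset$, the form $\mathcal{E}_i$ has algebraic coefficients. This form and $G_i$ are fixed, so they are integral for large $\ell$. The Schwartz function at $\fq\in Q'$ is the difference of two translates of the characteristic function of $\OO_\fq^2$. So for any $Q'$, the form $\mathcal{E}_i$ is a combination of translates of the fixed form, with coefficients that are products of signs and powers of the $(\Nm\fq)^{1/2}$. Hence $(pG_i)\mathcal{E}_i$ is an integral form of parallel weight two and trivial character.

Apply to it the Hecke idempotent of the non-Eisenstein maximal ideal of $E[\ell]$, and then $p$. We obtain $\Phi_i\in\mathcal{M}$, with $\langle\Phi_i,h^\flat\rangle=\langle(pG_i)\mathcal{E}_i,h^\flat\rangle$ for $h\in\mathcal{H}$. This is a Rankin-Selberg integral. At $v\in Y$ both Kirillov functions are the characteristic function of $\OO_v^\times$. So the local integral at $v\in Z'$ is a non-zero constant independent of $h$, and at $\fq\in Q'$ it is $[\GL_2(\OO_\fq):U_0(\fq^2)]^{-1}$. Thus
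\begin{equation}\label{RS}
\langle\Phi_i,h^\flat\rangle=C_i\prod_{\fq\in Q'}\frac1{\Nm\fq(\Nm\fq+1)}\cdot L^Y(1,h\otimes\chi_i)\,L^Y(1,h\otimes\chi_3),
\end{equation}
with $C_i\neq0$ independent of $h$, $\ell$ and $Q'$.

Take $h=f'$. For $Q'=\emptyset$, the value $\vartheta(\Phi_i)$ is a non-zero algebraic number independent of $\ell$, so it is a unit for large $\ell$. By \eqref{RS} and our hypotheses, each prime of $Q'$ multiplies this value by a unit. Hence $\Phi_1$ and $\Phi_2$ both generate $\mathcal{M}$. In particular \eqref{RS} is non-zero for every $h\in\mathcal{H}$, and $\Phi_1=u\Phi_2$ with $u\in\TT^\times$. Then \eqref{RS} gives
\[
\frac{L^Y(1,h\otimes\chi_1)}{L^Y(1,h\otimes\chi_2)}=\frac{C_2}{C_1}\,u(h).
\]
Since $\TT$ is local, $u(g')$ and $u(f')$ are congruent units. This proves the lemma, and completes the proof of Theorem \ref{cyclic}.
\end{proof}

\end{document}
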